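\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\begin{document}

\begin{center}
{\large \bf ENERGY CONSERVATION, UNBOUNDED BONDI MASS, AND THUNDERBOLTS IN TWO-DIMENSIONAL DILATON GRAVITY}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript

\vspace{0.8cm}
{\bf ABSTRACT}
\end{center}

We prove that in the semiclassical CGHS model the pseudotensor Bondi mass equals the ADM mass minus the radiated energy for every incoming flux of finite energy. The boundary conditions at null infinity are derived from the field equations instead of being assumed. We then show that this law puts no limit on the radiated energy. There are smooth pulses of arbitrarily small ADM mass which radiate infinite energy in finite time and end in a thunderbolt, a null curvature singularity reaching infinity. Smooth pulses with this ending are dense in the energy norm, and the ending is generic in the sense of Baire among all finite-energy data. The Bondi mass diverges no faster than the inverse fourth root of the remaining time, and this exponent is attained.

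\newpage

Two-dimensional dilaton gravity reduces the formation and evaporation of a black hole, back reaction included, to a system of second order wave equations. The Russo-Susskind-Thorlacius (RST) model [1] can be solved in closed form. The original model of Callan, Giddings, Harvey and Strominger (CGHS) [2] has no known closed form solution, and most of what is known about its late stages comes from numerical work.

A basic question in these models is how much energy can be radiated. Kim and Lee [3] obtained the Arnowitt-Deser-Misner (ADM) and Bondi masses from a stress-energy pseudotensor. They showed that the two differ by the radiated energy, provided that the fields obey certain falloff conditions at null infinity. Their Bondi mass is the one traditionally used, and it can become negative [4-6]. Park and Strominger [7] proved that the CGHS mass is made nonnegative by adding a quantum correction. Corrected masses were also studied in Refs.\,[8-10], but they do not balance the flux of the matter stress tensor.

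A related question concerns the last outgoing ray. Hawking and Stewart [11] proposed that CGHS evaporation ends in a thunderbolt, a singularity spreading to infinity, and suggested that naked endpoints should turn into thunderbolts under small changes of the data. Later computations found a naked endpoint instead [12,13]. The high precision study of Ashtekar, Pretorius and Ramazano\u{g}lu [6] found finite curvature on the last ray for two families of profiles, and concluded that the model has no thunderbolt.

Here we treat both questions analytically. We first establish the conservation law of Ref.\,[3] in the CGHS model with no assumption at future null infinity. We then show that the Bondi mass tends to $-\infty$ exactly when there is a thunderbolt. Our main result is that this does happen, for a dense set of smooth pulses and for generic data of finite energy.

The CGHS action is
\begin{equation}
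S=\frac{1}{2\pi}\int d^2x\sqrt{-g}\,\Big[e^{-2\phi}\big(R+4(\nabla\phi)^2+4\lambda^2\big)-\frac12\sum_{i=1}^N(\nabla f_i)^2-\frac{N}{48}R\frac{1}{\nabla^2}R\Big].
\end{equation}
We set $\lambda=1$ and measure $\Phi\equiv e^{-2\phi}$ and all energies in units of $N/12$. The metric is $ds^2=-e^{2\rho}du\,dv$, where $u,v$ are the null coordinates of the incoming vacuum. Subscripts $u,v,y$ denote derivatives, and $c,C$ denote positive constants. For $v\le0$ we have the linear dilaton vacuum $\rho=0$, $\Phi=e^{v-u}$. For $v>0$ there is an incoming flux $T(v)=\frac12\sum_i(\partial_vf_i)^2$ in the space
\[
{\cal E}=\{T\in L^1(0,\infty):\ T\ge0\},\qquad M\equiv\|T\|=\int_0^\infty T\,dv .
\]
A {\it smooth pulse} is a flux $T=g^2$ with $g\in C_c^\infty(0,\infty)$. Smooth pulses are dense in ${\cal E}$. The equations degenerate at $\Phi=1$, so we follow the outgoing rays $u<0$, which enter $v>0$ with $\Phi>1$.

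Let $y$ be the asymptotically Minkowskian retarded time, and write $\phi=-\frac12(v-y)+\psi$ and $ds^2=-e^{2\hat\rho}dy\,dv$. The boundary condition and the Bondi mass of Ref.\,[3] are
\begin{equation}
\psi,\ \psi_v,\ \psi_y,\ \hat\rho=O(e^{-v}),\qquad B(y)=\lim_{v\to\infty}2e^{v-y}(\psi_v-\psi_y+\hat\rho). \label{KL}
\end{equation}
The same expression at spatial infinity is $E_{ADM}$. The outgoing flux of the matter stress tensor is $F=-\frac12\{u,y\}$, where the braces denote the Schwarzian derivative. We will prove three statements.

\medskip\noindent
{\bf (A)} {\it For every $T\in{\cal E}$ there is a last ray, reached at a finite time $y_*$. On every earlier ray the boundary condition {\rm(\ref{KL})} holds, and
\begin{equation}
B(y)=E_{ADM}-\int_{-\infty}^yF\,dy,\qquad E_{ADM}=M. \label{cons}
\end{equation}
Near the last ray $B\ge-C(y_*-y)^{-1/4}$. Either $B$ is bounded, and $R$ is bounded near every point of the last ray with $\Phi>1$, or else $B\to-\infty$, and $R\to-\infty$ all along a half-line of the last ray that extends to null infinity. We call the second case a thunderbolt.}

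\medskip\noindent
{\bf (B)} {\it There are smooth pulses of arbitrarily small mass for which $B=-(y_*-y)^{-1/4+o(1)}$ as $y\to y_*$.}

\medskip\noindent
{\bf (C)} {\it The smooth pulses that end in a thunderbolt are dense in ${\cal E}$. The set of all $T\in{\cal E}$ that end in a thunderbolt is a countable intersection of open dense sets.}
\medskip

We begin with the field equations [2]. In terms of $\chi=\Phi+\rho$, $\Theta=\Phi e^{2\rho}$ and $r=\sqrt{1-1/\Phi}$ they read
\begin{gather}
\chi_{uv}=-\Theta,\qquad 2(\Phi-1)\rho_{uv}=\Theta+\Phi_u\Phi_v/\Phi, \label{evol0}\\
\chi_{vv}=\chi_v^2-r^2\Phi_v^2-T,\qquad \chi_{uu}=\chi_u^2-r^2\Phi_u^2 . \label{constr}
\end{gather}
The curvature $R=8e^{-2\rho}\rho_{uv}$ is therefore
\begin{equation}
R=\frac{4\mu}{\Phi-1},\qquad \mu\equiv\Phi+\frac{\Phi_u\Phi_v}{\Theta}. \label{curv}
\end{equation}
We use the variables $\Omega=\int_1^\Phi r\,d\Phi$ and $X=\chi-\Omega$, which Bilal and Callan and de Alwis [14] introduced for a modified, soluble model. The degenerate value $\Phi=1$ is now $\Omega=0$, and Eq.\,(\ref{evol0}) becomes
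\begin{equation}
\Omega_{uv}=-\gamma\Theta,\qquad X_{uv}=(\gamma-1)\Theta,\qquad \Theta=Ke^{2X}. \label{evol}
\end{equation}
Here $\gamma=\frac12(r+1/r)>1$ and $K=\Phi e^{2(\Omega-\Phi)}$ are functions of $\Omega$, with
\[
\gamma'=-\frac{1}{4\Phi(\Phi-1)^2},\qquad K'=-2(\gamma-1)K .
\]
At large $\Phi$ we have $\Omega\sim\Phi$, $\gamma-1=1/(8\Phi^2)+O(\Phi^{-3})$ and $K=K_\infty+O(1/\Phi)$ with $K_\infty>0$. Near $\Omega=0$, both $\Omega^{1/3}\gamma$ and $K$ are positive analytic functions of $\Omega^{1/3}$.

Let a bar denote the vacuum, and put $x=X-\bar X$ and $w=\Omega-\bar\Omega$. The standard data at past null infinity [6,13] are $\Theta-e^{v-u}\to0$ and $\Phi_v-e^{v-u}\to b(v)\equiv-\int_0^ve^{v-v'}T(v')dv'$. The initial value problem is thus
\begin{equation}
x_v=\int_{-\infty}^u\big[(\gamma-1)\Theta-(\bar\gamma-1)\bar\Theta\big]du,\qquad
w_v=b-\int_{-\infty}^u\big[\gamma\Theta-\bar\gamma\bar\Theta\big]du, \label{ode}
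\end{equation}
with $x=w=0$ at $v=0$. On a strip $u\le u_1<0$ we regard this as an ordinary differential equation in $v$ for continuous functions of $u$, with the norm $\sup(e^{-2u}|x|+|w|)$. The two integrands are $O(e^{2u})$ and $O(e^u)$ times this norm. The right side is smooth in $(x,w)$ while $\Omega>0$, and uniformly Lipschitz on bounded sets where $\Omega\ge c$. Hence there is a unique local solution, depending continuously on $T\in L^1$. It is smooth in $u$, $\Omega_v$ is absolutely continuous in $v$, and $X_{vv}$ is continuous.

The constraints (\ref{constr}) follow. By Eq.\,(\ref{evol}) the difference of the two sides of the first is independent of $u$, and it tends to $b'-b+T=0$ as $u\to-\infty$. For the second the difference is independent of $v$ and vanishes at $v=0$.

The solution can break down only by $\Omega$ reaching zero. To see this, fix a bounded range of $v$. For $u_0$ sufficiently negative, the Lipschitz constant on a given ball has a bound independent of its radius, so Gronwall's inequality gives existence on $u\le u_0$. Beyond the ray $u_0$, the signs $\chi_{uv}<0$, $\Omega_{uv}<0$, $X_{uv}>0$ bound $\chi$ and $\Omega$ above and $X$ below, and $X<\chi$. So $\Theta$ and $\chi_u$ are bounded, and the second constraint then bounds $\int\Omega_u^2du$. On any bounded region where the solution exists we obtain
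\begin{equation}
\Omega\le C,\quad c\le\Theta\le C,\quad |\Omega(u,v)-\Omega(u',v)|+|X(u,v)-X(u',v)|\le C|u-u'|^{1/2}. \label{apriori}
\end{equation}
These bounds are uniform for $T$ in a bounded subset of $L^1$, whatever its sign. If $\Omega>0$ on a compact segment $0\le v\le V$ of a ray, Picard iteration also extends the solution to slightly larger $u$.

Equation (\ref{evol}) shows that $\Omega_v$ decreases with $u$, and that
\begin{equation}
\Omega_u\le-\sqrt{e^{-2u}-e^{-u}},\qquad \chi_u<0,\qquad X_v\ge\tfrac12,\qquad X\ge1+\tfrac12v. \label{signs}
\end{equation}
The first constraint can be written as
\begin{equation}
\Omega_{vv}=H+2X_v\Omega_v-T,\qquad H\equiv X_v^2-X_{vv}. \label{accel}
\end{equation}
Thus $H$ is the influx needed to keep an outgoing ray marginally trapped. Differentiating and using Eq.\,(\ref{evol}), we find
\begin{equation}
H_u=h\,\Theta\,\Omega_v,\qquad h\equiv-\gamma'+2(\gamma-1)^2>0,\qquad H|_{u\to-\infty}=\tfrac14 . \label{Hu}
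\end{equation}
Wherever $\Omega_v\ge0$ we therefore have $H\ge\frac14$ and $\Omega_{vv}\ge\Omega_v-T$. We say that the ray $u$ {\it escapes} if, for some $V$, the solution reaches $(u,V)$ and $\Omega_v(u,V)>\int_V^\infty T\,dv$. In that case the ray continues for all $v$, with
\begin{equation}
\Omega_v(u,v)\ge e^{v-V}\Big[\Omega_v(u,V)-\int_V^\infty T\,dv\Big]\qquad(v\ge V). \label{escape}
\end{equation}
Escape is an open condition on $(u,T)$. It holds for very negative $u$ and passes to earlier rays. The escaping rays thus form an interval $u<u_*\le0$, and $u=u_*$ is by definition the last ray.

Let us now derive the boundary condition (\ref{KL}). Fix an escaping ray $u_1$, and take $V$ large enough that the escape condition holds and $\Phi\ge2$ in the quadrant $u\le u_1$, $v\ge V$. If $u_1$ is very negative we may take $V=0$. Put $z=e^{u-v}$. The estimates that follow are uniform in the quadrant, where $\Omega_v,\Omega\ge c/z$ by Eq.\,(\ref{escape}). The ratio $W=\Theta/|\Omega_u|$ obeys
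\begin{equation}
(\ln W)_v=2X_v-2(\gamma-1)\Omega_v-\gamma W,\qquad X_v-\tfrac12=\int_\Omega^\infty(\gamma-1)W\,d\Omega, \label{W}
\end{equation}
where the integral runs along the ingoing ray. At $v=V$ we have $W=1+O(e^u)$. Since $(\gamma-1)d\Omega=\frac12(1-r)^2d\Phi\le d\Phi/(2\Phi^2)$, on any bounded range of $v$ we get $(\ln W)_v\le1+\frac12\sup W-W$. It follows that
\begin{equation}
W\le\max\big(2,\ \sup\nolimits_{v=V}W\big),\qquad X_v-\tfrac12=O(1/\Phi). \label{Wbound}
\end{equation}
So $X-\frac12v$ has a limit $X_\infty(u)$, and $\Theta(u,v')/\Theta(u,v)=e^{v'-v}[1+O(e^{u-v'})]$ for $V\le v'\le v$. Inserting this in $|\Omega_u|=|\Omega_u(u,V)|+\int_V^v\gamma\Theta\,dv'$ gives $W=1+O((1+v)z)$, and hence
\begin{equation}
X_v=\frac12+\frac{1+O((1+v)z)}{8\Phi}. \label{Xv}
\end{equation}

The first constraint is also equivalent to $(e^{-2X}\chi_v)_v=-e^{-2X}(X_v^2+T)$. Thus $e^{-2X}\chi_v$ decreases to a limit $L(u)$, and
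\begin{equation}
\chi_v=Le^{2X}+\tfrac14+\tau+O(z),\qquad \tau(v)=\int_v^\infty e^{v-v'}T(v')\,dv' . \label{chiv}
\end{equation}
The function $\tau$ is bounded and integrable. Put $A=Le^{2X_\infty}$. The lower bound on $\Omega_v$ and the values $\chi,\chi_v=e^{V-u}+O(1)$ at $v=V$ give $c\le Ae^u\le C$ and $\chi=Ae^v+O(1+v)$. Then $e^{2\rho}=Ke^{2X}/\Phi$ is bounded above and below, so $\Phi=Ae^v+O(1+v)$ as well. Integrating Eq.\,(\ref{Xv}) now gives $Le^{2X}=Ae^v-\frac14+O((1+v)z)$. The constants cancel in Eq.\,(\ref{chiv}), so that $\chi_v-Ae^v$ is integrable. Using $d\rho=dX-(1/r-1)d\Omega$, we arrive at
\begin{equation}
\Phi,\ \Phi_v,\ \chi_v=Ae^v+O(1),\qquad \rho_v=O(z),\qquad \rho_u=X_u+\tfrac12e^{2\rho}+O((1+v)z). \label{asym}
\end{equation}
In particular $\rho=\rho_\infty(u)+O(z)$. Also $X_{uv}$ and $X_{uuv}$ are $O(z)$, so $X_\infty$ and $\rho_\infty$ are twice continuously differentiable.

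To obtain the conservation law we introduce the local mass $m=\Phi+\chi_u\chi_v/\Theta$. Equations (\ref{evol0}) and (\ref{constr}) give the exact identities
\begin{equation}
m_v=-\frac{\rho_v}{\Phi}\,m-\frac{\chi_u}{\Theta}\,(T+r^2\rho_v^2),\qquad
m_u=-\frac{\rho_u}{\Phi}\,m-\frac{\chi_v}{\Theta}\,r^2\rho_u^2 . \label{mass}
\end{equation}
Since $m=0$ at $v=0$ and $\chi_u<0$, we have $m\ge0$. This is a local form of the positivity theorem of Ref.\,[7]. In the quadrant $\chi_u/\Theta$ is bounded, so $m$ is bounded and has a limit $m_\infty(u)$. The definition of $m$ then gives $\chi_u=-\Theta+O(1)$, and so $\Phi_u=-\Theta+O(1)$ and $A'=-Ae^{2\rho_\infty}$.

With $y=-\ln A$ we thus have $dy/du=e^{2\rho_\infty}$ and $\hat\rho=\rho-\rho_\infty$, and the four quantities in Eq.\,(\ref{KL}) are all $O(z)$. This proves the boundary condition. Moreover
\[
\mu=\Phi\big[1-e^{-2\hat\rho}(1-2\psi_v)(1+2\psi_y)\big]=2e^{v-y}(\psi_v-\psi_y+\hat\rho)+O(z),
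\]
while $\mu=m-(\rho_u\chi_v+\rho_v\chi_u-\rho_u\rho_v)/\Theta$. Letting $v\to\infty$ here and in Eq.\,(\ref{mass}) yields
\begin{equation}
B=m_\infty-q,\qquad \frac{dm_\infty}{dy}=-q^2,\qquad q\equiv\frac{d\rho_\infty}{dy}. \label{balance}
\end{equation}
The middle equation is the balance law of Ref.\,[9].

For very negative $u$ we take $V=0$. Then Eq.\,(\ref{asym}) and $X_u=-\frac12+O(e^u)$ give $\rho,\rho_u=O(e^u)$. Also $-\chi_u/\Theta=1+O(e^u)$, so Eq.\,(\ref{mass}) gives $m=\int_0^vT\,dv+O(e^u)$. Hence $\mu\to M$ at spatial infinity, while $m_\infty\to M$ and $q\to0$ as $y\to-\infty$. Since $F=q^2+dq/dy$, this proves Eq.\,(\ref{cons}). It also shows that $\int q^2dy\le M$.

Next we approach the last ray. From Eq.\,(\ref{asym}),
\begin{equation}
q=\frac12+e^{-2\rho_\infty}\Big[X_u(u,0)+\int_0^\infty(\gamma-1)\Theta\,dv\Big],\qquad -1<X_u(u,0)<0. \label{q}
\end{equation}
Fix $u_0<u_*$, and let $\Delta y$ and $\Delta\rho_\infty$ be the increments from $u_0$ to a later escaping ray. Equation (\ref{q}) and the Schwarz inequality give
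\[
\tfrac12\Delta y-|u_0|\le\Delta\rho_\infty\le\sqrt{M\Delta y}.
\]
So $y_*$ is finite, $\rho_\infty$ is bounded, and $y_*-y$ is comparable to $u_*-u$. Furthermore $L=K_\infty e^{-2\rho_\infty}\ge L_0>0$.

Since $e^{-2X}\chi_v\ge L_0$, we have $\int_0^Ve^{-2X}\Omega_v\,dv\ge L_0V-\frac12$. By Eq.\,(\ref{signs}), $\Omega_v$ must then exceed $M+1$ at some $v\le(M+2)/L_0$. Equation (\ref{escape}) supplies a $V_1$ such that
\begin{equation}
\Omega_v\ge M+1,\qquad \Omega\ge2e^{v-V_1}\qquad\text{for all } u<u_*,\ v\ge V_1. \label{uniform}
\end{equation}
By Eq.\,(\ref{apriori}) the fields extend continuously to the last ray. There $\Omega$ must have a zero, since otherwise the last ray would itself escape. We denote the last zero by $P=(u_*,v_*)$.

The size of $B$ is governed by the increasing function
\begin{equation}
G(u)=\int_0^\infty\Omega(u,v)^{-1/3}dv .
\end{equation}
At $v=V_1$ the ratio $W$ is bounded for all $u<u_*$, because $|\Omega_u|\ge\int_0^{V_1}\Theta\,dv$. Equation (\ref{Wbound}) then gives $\Theta\le Ce^v$ for $u_0\le u<u_*$. So the range $v\ge V_1$ contributes a bounded amount to $G$ and to the integral in Eq.\,(\ref{q}). For $v\le V_1$, $\gamma\Theta$ is comparable to $\Omega^{-1/3}$. Since $0\le m_\infty\le M$, we get for $u_0\le u<u_*$
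\begin{equation}
cG-C\le-B\le CG+C . \label{BG}
\end{equation}
The same bounds hold for $-\Omega_u$ at fixed $v\ge V_1$, and the upper one holds on any bounded range of $v$. Equations (\ref{curv}) and (\ref{uniform}) now give the alternative in (A), {\it a thunderbolt occurring exactly when $G$ is unbounded}.

For the rate, let $G(u,v)$ be the same integral taken from $0$ to $v\le V_1$. It increases with $u$, and $|\Omega_u|\ge cG(u,v)$. Integrating up to the last ray gives $\Omega\ge c(u_*-u)G(u,v)$, and therefore $\partial_vG^{4/3}\le C(u_*-u)^{-1/3}$. Thus
\begin{equation}
G(u)\le C(u_*-u)^{-1/4}, \label{rate}
\end{equation}
which completes the proof of (A).

Before constructing thunderbolts, we compare with the other two models of Ref.\,[3]. In the classical model $B=M$. In the RST model, with its anomaly coefficient $\kappa$ in place of $N/12$, the field that vanishes at the singularity is [1]
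\[
\Omega=e^{v-u}-\tfrac14(v-u+1+\ln4)+\int_0^v(1-e^{v-v'})T\,dv',
\]
and $e^{-y}=e^{-u}-\int_0^\infty e^{-v}T\,dv$. Before the last ray this expression is nonnegative for all real $v$, if $T$ is set to zero for $v<0$. Extending the integral to infinity only increases it, and putting $v=y-\ln4$ then gives $y-u\le4M$. The radiated energy is $\frac14(y-u+1-e^{u-y})$, so $B\ge-\frac14(1-e^{-4M})$. The final value found for a shock wave in Ref.\,[1] is thus a lower bound for every pulse. The CGHS model differs through the factor $\gamma\sim\Omega^{-1/3}$, which equals one in the RST model.

We turn to the construction. The idea is to feed the black hole, just before its endpoint, at very nearly the rate $H$, so that one outgoing ray grazes $\Omega=0$ to infinite order. That an influx balancing the Hawking flux could keep the naked endpoint from appearing was remarked by Lowe [12]. Here the influx will last for an arbitrarily short time.

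We first note that smooth pulses with $u_*<0$ are dense in ${\cal E}$. Add to a given smooth pulse another one of small mass $a$, supported in $(0,\ell)$. Choose $u_0<0$ with $\Omega_v(u_0,0)<a/4$. By Eq.\,(\ref{ode}), $\Omega_v(u_0,v)\le a/4+b(v)+O(v)$ uniformly in $\ell$. For small $\ell$, every ray $u\ge u_0$ therefore has $\Omega_v\le a/2$ on $[0,\ell]$ and $\Omega_v\le-a/2$ on $[\ell,3\ell]$. The rays with $\Omega(u,0)<a\ell/2$ do not escape, and so $u_*<0$.

From now on $T_0$ is a smooth pulse with $u_*<0$, and $u_*$ and $P$ refer to its solution. For $u\le u_*$ we have $|\Omega_u|\ge c$ whatever the flux, so $|du|\le C|d\Omega|$ along ingoing rays. On bounded regions this makes $X_v$ bounded, and it gives
\begin{equation}
0\le\Omega_v(u',v)-\Omega_v(u,v)\le C\,\Omega(u',v)^{2/3}\qquad(u'\le u). \label{twothirds}
\end{equation}
In particular $\Omega_v$ extends continuously to the last ray. It vanishes at $P$, which is an interior minimum of $\Omega(u_*,\cdot)$. Put $s(u)=\Omega(u,v_*)^{1/3}$. Since $h\le C\Omega^{-4/3}$ and $|du|\le Cs^2|ds|$, Eq.\,(\ref{Hu}) shows that $H(u,v_*)$ has a limit $H_*\ge\frac14$ at $P$, with
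\begin{equation}
0\le\Omega_v\le Cs^2,\qquad |H-H_*|\le Cs\qquad\text{on } v=v_*. \label{atP}
\end{equation}

We need to control $H$ also for fluxes $T$ near $T_0$. Inserting Eq.\,(\ref{twothirds}) in Eq.\,(\ref{Hu}) gives, for $u\ge u_0$,
\[
-C(\Omega_v)_-\Omega^{-1/3}\le H(u,v)-H(u_0,v)\le C(\Omega_v)_+\Omega^{-1/3}+C\,\Omega(u_0,v)^{1/3},
\]
where $(\ )_\pm$ are the positive and negative parts, and $C$ stays fixed as $u_0\to u_*$. On a fixed ray $u_0<u_*$, both $H$ and $\Omega$ depend continuously on $v$ and $T$. Given $\eta>0$, we can therefore choose $u_0<u_*$, then $v_a>v_*$ and $\delta>0$, such that $\|T-T_0\|<\delta$ implies
\begin{equation}
-\eta-C(\Omega_v)_-\Omega^{-1/3}\le H-H_*\le\eta+C(\Omega_v)_+\Omega^{-1/3} \label{Hloc}
\end{equation}
wherever the solution exists in $[u_0,u_*]\times[v_*,v_a]$. We also arrange that $\Omega$ is so small there that $\Omega\gamma'/\gamma\le-\frac14$. This is possible because the ratio tends to $-\frac13$ as $\Omega\to0$. We take $\eta\le\frac1{40}$.

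Let $\epsilon$ be small, and let $u_1<u_*$ be the ray with $s(u_1)=\epsilon$. We keep the pulse unchanged for $v\le v_*$, and bring it smoothly to the value $H_*$ at a time $v_1>v_*$. If $v_1-v_*$ is small enough, then $\Omega=\epsilon^3[1+O(\epsilon)]$ and $|\Omega_v|\le C\epsilon^2$ at $(u_1,v_1)$. By Eqs.\,(\ref{accel}) and (\ref{Hloc}), $|\Omega_{vv}|<\frac1{32}$ there.

Put $v_2=v_1+2\epsilon$. We can choose a smooth function $\varpi$ on $[v_1,v_2]$ which equals $\Omega(u_1,\cdot)$ near $v_1$, is constant for $v\ge v_1+\epsilon/2$, and satisfies
\[
\varpi=\epsilon^3[1+O(\epsilon)],\qquad |\varpi'|\le C\epsilon^2,\qquad |\varpi''|\le\tfrac1{16}.
\]
Fix a smooth $\zeta:[0,2]\to[0,1]$ which equals $1$ on $[0,\frac12]$, equals $e^{-1/(t-1)^2}$ near $t=1$, vanishes only at $t=1$, and has $\zeta'(2)>0$. Define
\begin{equation}
\omega=\varpi\,\zeta,\qquad \omega_j=\varpi\,\frac{j\zeta+1}{j+1}\quad(j=1,2,\dots),
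\end{equation}
with $\zeta$ evaluated at $t=(v-v_1)/\epsilon$. Uniformly in $j$,
\begin{equation}
|\omega_j''|\le\tfrac1{16},\qquad |\omega_j'|\le C\epsilon\,\omega_j^{1/3},\qquad |\omega_j^{(n)}|\le C_{n,\theta,\epsilon}\,\omega_j^{1-\theta}\quad(n\ge1,\ 0<\theta<1). \label{omega}
\end{equation}

We now find the flux for which $\Omega(u_1,v)=\omega_j(v)$. Evaluated at $u=u_1$, the second of Eqs.\,(\ref{ode}) expresses $b$ as a smooth function of $\omega_j'$, $v$ and $(x,w)$. With this substitution Eq.\,(\ref{ode}) is again a smooth ordinary differential equation. Its solution solves the field equations with the flux $T_j=b-b'$, which by uniqueness agrees with the previous flux near $v_1$. By Eq.\,(\ref{accel}),
\[
T_j=H+2X_v\omega_j'-\omega_j''\qquad\text{on } u=u_1 .
\]
As long as $\int_0^v|T_j-T_0|\,dv<\delta$, Eqs.\,(\ref{Hloc}) and (\ref{omega}) give $|T_j-H_*|\le\frac18$. The integral is then $O(\epsilon)$, so it never reaches $\delta$. Since $\Omega\ge\omega_j>0$ on the strip, the solution exists up to $v_2$. On $[v_1,v_2]$ the flux is positive, $T_j\ge\frac18$.

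The main point is that $T_j$ stays smooth as $j\to\infty$, although the ray becomes singular. We work on $D=[u_0,u_1]\times[v_1,v_2]$, with constants that may depend on $\epsilon$ but not on $j$. For $0<\theta\le\frac14$ put $Y=\Omega^\theta\gamma W$. By Eq.\,(\ref{W}),
\[
(\ln Y)_v=\Big[\frac\theta\Omega+\frac{\gamma'}{\gamma}-2(\gamma-1)\Big]\Omega_v+2X_v-\gamma W .
\]
The bracket lies between $-C/\Omega$ and $0$, and $\Omega_v\ge\omega_j'\ge-C\Omega^{1-\theta}$. Hence $(\ln Y)_v\le\Omega^{-\theta}(C-Y)$. The values of $Y$ at $v_1$ do not depend on $j$, so $Y$ is bounded. This means that for every $\theta>0$
\begin{equation}
\gamma\Theta\le C_\theta\,\Omega^{-\theta}|\Omega_u|\qquad\text{on } D. \label{key}
\end{equation}

We claim that for all $i\ge1$ and $\theta>0$
\begin{equation}
|\partial_v^i\Omega|\le C\Omega^{1-\theta},\qquad |\partial_v^iX|\le C\qquad\text{on } D, \label{deriv}
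\end{equation}
and that $\partial_v^i(x,w)$ is bounded in the norm of the strip $u\le u_0$. Suppose this is known for $1\le i\le n$, where $n\ge0$. Each derivative of $\gamma$ or $K$ costs at most a factor $C/\Omega$. The chain rule therefore gives $|\partial_v^n(\gamma\Theta)|+|\partial_v^n\Theta|\le C\gamma\Theta\,\Omega^{-\theta}$ for every $\theta>0$. Using Eq.\,(\ref{key}) to change the variable of integration from $u$ to $\Omega$,
\[
|\partial_v^{n+1}\Omega|=\Big|\omega_j^{(n+1)}+\int_u^{u_1}\partial_v^n(\gamma\Theta)\,du\Big|\le C\omega_j^{1-\theta}+C\int_0^\Omega\Omega^{-2\theta}d\Omega\le C\Omega^{1-2\theta}.
\]
Differentiating Eq.\,(\ref{ode}) $n$ times bounds $\partial_v^{n+1}x$ and $\partial_v^{n+1}w-b^{(n)}$ on $u\le u_0$. The last estimate, taken at $u=u_0$, then bounds $b^{(n)}$. Finally, integrating $\partial_v^n[(\gamma-1)\Theta]$ from $u_0$ bounds $\partial_v^{n+1}X$ on $D$. Since $\theta$ is arbitrary, this proves the claim.

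All derivatives of $T_j=b-b'$ are thus bounded. A subsequence converges, with all derivatives, to a smooth flux $T$ on $[v_1,v_2]$ with $|T-H_*|\le\frac18$. Because $\Omega\ge c(u_1-u)$, the solutions converge on each ray $u<u_1$ to the solution for $T$. This solution satisfies Eq.\,(\ref{key}), and by Eq.\,(\ref{apriori}) and the monotonicity of $\Omega_v$,
\begin{equation}
\lim_{u\to u_1}\Omega(u,v)=\omega(v),\qquad \Omega_v(u,v_2)\ge\omega'(v_2)>0\quad(u<u_1). \label{exit}
\end{equation}
The ray $u_1$ touches $\Omega=0$ at $v=v_1+\epsilon$.

{\it Any continuation of $T$ beyond $v_2$ for which all rays $u<u_1$ escape ends in a thunderbolt with the exponent $\frac14$.} Indeed, the new last ray is then $u_1$. Put $d=u_1-u$. Equation (\ref{rate}) gives $|\Omega_u|\le Cd^{-1/4}$, so that $\Omega\le Cd^{3/4}$ at $v=v_1+\epsilon$. At the same point Eq.\,(\ref{key}) gives
\[
CG+C\ge|\Omega_u|\ge c\,\Omega^{-1/3+\theta}\ge c\,d^{-1/4+3\theta/4}
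\]
for all small $\theta$. By Eqs.\,(\ref{BG}) and (\ref{rate}), $B=-d^{-1/4+o(1)}$.

To prove (B), we switch the pulse off smoothly just after $v_2$, so quickly that $\int_{v_2}^\infty T\,dv<\omega'(v_2)$. By Eq.\,(\ref{exit}) all rays $u<u_1$ escape. The result is a smooth pulse of mass at most $\|T_0\|+O(\epsilon)$, and $\|T_0\|$ can be taken as small as we please.

For (C) we have to return to $T_0$ instead of switching off, and this requires comparing $T_0(v_*)$ with $H_*$. The case $T_0(v_*)>H_*$ cannot occur. If it did, we could choose $\eta$ and $v_a$ with $T_0>H_*+3\eta$ on $[v_*,v_a]$. Follow the ray $u_1$ in the solution for $T_0$, starting from $v_*$. While $\Omega_{vv}<0$ we have $\Omega_v\le C\epsilon^2$, and $\Omega\ge\epsilon^3$ wherever $\Omega_v>0$. Equations (\ref{accel}) and (\ref{Hloc}) then keep $\Omega_{vv}\le-\eta$. So $\Omega$ would vanish within a time $O(\epsilon^{3/2})$, although $u_1<u_*$.

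If $T_0(v_*)=H_*$, then $T_0$ already ends in a thunderbolt. In this case Eq.\,(\ref{atP}) gives $|\Omega_{vv}|\le C_0s$ on $v=v_*$. Consider the rectangle $u_0\le u\le u_1$, $0\le v-v_*\le c_1\epsilon/\ln(1/\epsilon)$, on which $s\ge\epsilon$. As long as $|\Omega_{vv}|\le2C_0s$, we have $|\Omega_v|\le Cs^2$ and $\frac12s^3\le\Omega\le2s^3$, and $H$, $X_{vv}$ and $\Theta_v$ are bounded. Since $h=O(s^{-4})$ and $h'=O(s^{-7})$, it follows that $|\partial_v(h\Theta\Omega_v)|\le Cs^{-3}$. Integrating from the regular ray $u_0$,
\[
|H_v|\le C+C\int_\epsilon^{s(u_0)}\frac{ds}{s}\le C\ln(1/\epsilon).
\]
Equation (\ref{accel}) gives the same bound for $|\Omega_{vvv}|$. For a small $c_1$ independent of $\epsilon$, this improves the assumed inequality to $|\Omega_{vv}|\le\frac32C_0s$, so it holds on the whole rectangle. There $\Omega(u_*,v)\le\Omega(u_1,v)\le2\epsilon^3$. As $\epsilon$ is arbitrary,
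\[
\Omega(u_*,v_*+t)^{1/3}\le Ct\ln(1/t)
\]
for small $t>0$. The integral $\int_0dt/[t\ln(1/t)]$ diverges, so $G$ is unbounded by monotone convergence.

There remains the case $T_0(v_*)<H_*$. Choose $\eta$ and $v_a$ with $T_0<H_*-2\eta$ on $[v_*,v_a]$, and carry out the construction. Just after $v_2$ we join the pulse smoothly to $T_0$, spending less energy than $\omega'(v_2)$ on the transition. We obtain a smooth pulse $T$ with $\|T-T_0\|=O(\epsilon)$. On the rays $u<u_1$, $\Omega_v$ stays positive during the transition because $\Omega_{vv}\ge-T$. It then stays positive up to $v_a$, because Eqs.\,(\ref{accel}) and (\ref{Hloc}) give $\Omega_{vv}>0$ for $u_0\le u<u_1$. So all these rays reach $v_a$.

At $v=v_a$ the new and old solutions differ on $u<u_1$ by an amount that tends to zero in norm as $\epsilon\to0$. This follows from continuous dependence on $u\le u'$, for any fixed $u'<u_*$, together with Eq.\,(\ref{apriori}) on the remaining short interval. Now $v_a$ does not depend on $\epsilon$, and $P$ was the last zero. So the old solution has $\Omega\ge c$ for $u\le u_*$, $v\ge v_a$. Gronwall's inequality for Eq.\,(\ref{ode}), with the same constant on all strips, keeps the new solution close to the old one up to $V_1$, which we may take larger than $v_a$. By Eq.\,(\ref{uniform}), for small $\epsilon$ every ray $u<u_1$ satisfies the escape condition there. Hence $T$ ends in a thunderbolt, and such smooth pulses are dense.

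Finally, let $U_n$ be the set of $T\in{\cal E}$ for which $\int_0^V\Omega^{-1/3}dv>n$ on some escaping ray and for some $V$. This set is open, since escape is an open condition and the solution depends continuously on $T$. The intersection of the $U_n$ is the set where $G$ is unbounded, which is the set of thunderbolts. We have just shown that it is dense. This proves (C).

In summary, the conservation law of Kim and Lee holds in the CGHS model for all data of finite energy, up to a last ray reached in finite time. The radiated energy is nevertheless not bounded by any function of the ADM mass, and it is infinite for generic data. If the black hole outlives the smooth pulse that formed it, then $T_0(v_*)=0<H_*$, and a further pulse of bounded flux and arbitrarily short duration turns its endpoint into a thunderbolt. The instability suggested in Ref.\,[11] is therefore real in the energy norm.

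This does not conflict with the computations of Refs.\,[6,12,13]. Our smooth examples are tuned, a generic element of ${\cal E}$ is not smooth, and we make no claim of genericity in a stronger topology. In this respect the result resembles Christodoulou's instability theorem for naked singularities [15], which also uses a space of rough data. Our statements concern the semiclassical equations, which are not expected to approximate the quantum theory where the curvature diverges.

The result also bears on the choice of Bondi mass discussed in Ref.\,[3]. The corrected mass $m_\infty=B+q$ of Refs.\,[7,9,10] stays between $0$ and $M$ in all these solutions, so it does not register the thunderbolt. It does limit the duration of negative mass, since Eq.\,(\ref{balance}) gives $\int(B_-)^2dy\le M$. On the other hand, any mass that starts at $E_{ADM}$ and balances the flux of the matter stress tensor must equal $B$. In the CGHS model, unlike the classical and RST models, no definition of the Bondi mass can both obey this conservation law and be bounded below.

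\end{document}
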